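\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm,mathtools,geometry,hyperref}

\theoremstyle{plain}
\newtheorem*{mainresult}{Main Result}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{assumption}[theorem]{Assumption}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{remark}[theorem]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\D}{\mathrm D}
\newcommand{\ex}{\mathrm e}
\newcommand{\ed}{\mathrm d}
\newcommand{\W}{\mathcal W}
\newcommand{\B}{\mathcal B}
\newcommand{\Z}{\mathcal Z}
\newcommand{\Y}{\mathcal Y}
\newcommand{\E}{\mathcal E}
\newcommand{\K}{\mathcal K}
\newcommand{\fa}{\mathfrak a}
\newcommand{\fw}{\mathfrak w}
\newcommand{\hy}{\widehat y}
\newcommand{\ty}{\widetilde y}
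\newcommand{\tz}{\widetilde z}
\newcommand{\ta}{\widetilde a}
\newcommand{\eps}{\varepsilon}

\begin{document}
\title[Global dynamical observers up to critical growth]
{Global exponential dynamical observers for nonautonomous semilinear
parabolic-like equations up to critical growth}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
The state of a nonautonomous semilinear parabolic-like equation, whose solutions may blow up, is estimated from finitely many measurements by a Luenberger type observer with a truncated nonlinearity. The error decays at any prescribed exponential rate, for every initial guess, with sensors and gain independent of that guess. The nonlinearity may have critical growth, as the quintic term has in three dimensions. This extends a semiglobal subcritical theorem of Rodrigues. The range is optimal: for every supercritical power and every finite family of sensors, some equation in the class has two states that give the same output and do not approach each other. We also determine the growth rates for which the transient bound can be equal, or arbitrarily close, to one. The condition on the sensors is verified on all smooth domains.
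\end{abstract}

\maketitle

\section{Introduction}
We study state estimation for the plant
\begin{equation}\label{plant}
 \dot y+Ay+F(t,y)=f,\qquad w=\Z y,\qquad t\ge0.
\end{equation}
Here $A$ is a diffusion-like operator in a Hilbert space $H$, with form domain $V$ and domain $\D=\D(A)$. The operator $F$ collects the reaction, convection, and nonlinear terms, and $\Z\colon\D\to\R^N$ represents $N$ sensors. We have access to $(A,F,f)$ and to the output $w$, but not to $y(0)$. Solutions of~\eqref{plant} may blow up in finite time. Of the particular state to be estimated we know that
\begin{equation}\label{adm}
 \sup_{s\ge0}|y(s)|_V\le C_y\quad\text{and}\quad\sup_{s\ge0}|y|_{L^2((s,s+\tau_y),\D)}\le C_y.
\end{equation}
We look for an estimate $\hy$ whose error $z=\hy-y$ satisfies
\begin{equation}\label{goal}
 |z(t)|_V\le\varrho\,\ex^{-\mu(t-s)}|z(s)|_V\quad\text{for all}\quad t\ge s\ge0,
\end{equation}
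with a prescribed rate $\mu>0$ and a transient bound $\varrho\ge1$.

Rodrigues~\cite[Thm.~3.1]{Rod} proved that a Luenberger observer achieves~\eqref{goal} for $|z(0)|_V\le R_0$, with sensors and gain depending on $R_0$, provided that $F$ is strictly subcritical. He verified his condition on the sensors for rectangular domains and conjectured that it can be met on smooth ones. Here we remove the dependence on $R_0$, include critical growth, and show that one cannot go further. We also prove the conjecture.

\subsection{The main result}
The growth of $F$ is measured by a single exponent $\chi\ge0$. We ask that for every $\theta>0$ there be a constant $L_\theta>0$ with
\begin{equation}\label{growth}
 |F(t,u)-F(t,v)|_H\le\theta|u-v|_\D+L_\theta\bigl(1+|u|_\D+|v|_\D\bigr)^\chi|u-v|_V
\end{equation}
for $u,v\in\D$ in a ball of $V$. The nonlinearities in~\cite{Rod} have $\chi<1$. We call $\chi=1$ \emph{critical}. Our observers have the form
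\begin{equation}\label{obs}
 \dot{\hy}+A\hy+F(t,\Pi\hy)=f-\lambda A^{-1}\Z^*(\Z\hy-w),\qquad\hy(0)=\hy_0\in V,
\end{equation}
where $\lambda>0$ and $\Pi$ is a truncation that leaves the true state unchanged. As in~\cite{Rod}, the sensors enter through the Poincar\'e-like constant
\[
 \beta(\Z)\coloneqq\inf\bigl\{|v|_\D^2\bigm| v\in\D,\ \Z v=0,\ |v|_V=1\bigr\}.
\]

\begin{mainresult}
Let $\chi\le1$ and $\mu>0$. If $\beta(\Z)$ and then $\lambda$ are large enough, the observer~\eqref{obs}, with a suitable truncation, satisfies~\eqref{goal} for every $\hy_0\in V$. We can take
\begin{itemize}
\item $\varrho=1$, if $\chi=0$;
\item any $\varrho>1$, if $\chi<1$;
\item some $\varrho$ independent of $\mu$, if $\chi\le1$.
\end{itemize}
The threshold for $\beta(\Z)$ depends only on $\mu$, $\varrho$, and the constants in~\eqref{adm} and~\eqref{growth}. None of the three ranges of $\chi$ can be enlarged, whatever observer is used.
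\end{mainresult}

The positive part is Theorem~\ref{T:main}. The last sentence is Corollary~\ref{C:sharp}. There, for fixed constants in~\eqref{adm} and~\eqref{growth} and an arbitrary finite family of sensors, we find a plant on which all observers fail.

\subsection{Motivation}
In a semiglobal design, a poor initial guess or a large perturbation of the observer state may call for more sensors. This cannot be avoided if the observer contains an exact copy of a focusing nonlinearity. At critical growth such an observer is not even semiglobal, because a concentrated error of bounded norm blows up before the injection can act; see Proposition~\ref{P:blowup}.

Below critical growth it is enough to truncate in the norm of $V$. At critical growth that norm does not detect concentration. We then also monitor the recent dissipation of the estimate, through one extra scalar variable.

\subsection{On related works in the literature}
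The closest results are~\cite{Rod} and its extension to point sensors by Rodrigues and Seifu~\cite{RS}, from which we take the form $-\lambda A^{-1}\Z^*$ of the injection. Both are semiglobal and subcritical, and so is the stabilization result in~\cite{KRW}. Global results for globally Lipschitz nonlinearities can be found in~\cite{AHR,KF}.

The same problem is studied under the name of continuous data assimilation; see~\cite{AOT,BP} for the Navier--Stokes equations. The abstract framework of Del Sarto, Hieber, Palma, and Z\"ochling~\cite{DHPZ} admits critical growth. It relies on an a priori condition which excludes blow-up of the nudged system and makes the reference state square integrable over the half-line. Neither property is available here.

Truncation itself is an old device. Modifying the nonlinearity outside a set that contains the state is standard for finite-dimensional observers~\cite{GHO}, and a cut-off in the $V$-norm defines the globally modified Navier--Stokes equations~\cite{CRK}. Agresti and Veraar~\cite{AV} cut off critical nonlinearities by a running space-time norm, at a small level, to prove local existence. In our setting the level must exceed the size of the true state, so the truncated term is not a small perturbation. The main contributions of this paper are the stability analysis in that situation and the counterexamples.

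\subsection{Illustrating example. Reaction-convection-diffusion equations}
Let $\Omega\subset\R^d$, $d\le3$, be a bounded domain which is of class $C^2$ or a convex polytope. Under homogeneous Dirichlet or Neumann conditions, consider
\begin{equation}\label{model}
 \partial_ty-\Delta y+y+ay+b\cdot\nabla y+\ta|y|^{r-1}y+(\widetilde b\cdot\nabla y)|y|^{p-1}y=f,
\end{equation}
with $r>1$, $p\ge1$, and coefficients in $L^\infty(\Omega\times(0,\infty))$. We shall see that~\eqref{growth} holds with $\chi=\max\{0,r-4,p-1\}$. For $d=3$ the results compare as follows.
\begin{center}
\smallskip
\begin{tabular}{l|l|l|l}
transient bound&semiglobal, \cite{Rod}&global, this paper&impossible for\\\hline
$\varrho=1$&$r\le3$, $\widetilde b=0$&$r\le4$, $p=1$&$r>4$\\
every $\varrho>1$&$r<5$, $p<2$&$r<5$, $p<2$&$r\ge5$\\
some $\varrho$&$r<5$, $p<2$&$r\le5$, $p\le2$&$r>5$
\end{tabular}
\end{center}

\subsection{Contents and notation}
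Section~\ref{S:ass} lists the assumptions, and Section~\ref{S:main} proves the stability of the error. Section~\ref{S:par} treats~\eqref{model}. The counterexamples are in Section~\ref{S:sharp}, and Section~\ref{S:final} describes what remains open. Three auxiliary propositions are proved in the Appendix.

For a bounded interval $I$ we write $\W(I)\coloneqq L^2(I,\D)\cap H^1(I,H)\subset C(\overline I,V)$. The subscript ``loc'' refers to bounded subintervals of $[0,\infty)$. Differential inequalities hold almost everywhere, and we often omit the time argument of $F$. The letters $c$ and $C$ denote positive constants that may change from line to line.

\section{Assumptions}\label{S:ass}
Let $V\subset H=H'$ be infinite-dimensional real Hilbert spaces.

\begin{assumption}\label{A:A}
The inclusion $V\subset H$ is dense and compact, and $A\in\mathcal L(V,V')$ is given by $\langle Au,v\rangle_{V',V}=(u,v)_V$.
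\end{assumption}

Then $H$ has an orthonormal basis $(e_n)$ with $Ae_n=\alpha_ne_n$ and $0<\alpha_n\nearrow\infty$. We put $|v|_\D\coloneqq|Av|_H$, so that $|v|_V^2\le|v|_H|v|_\D$.

\begin{assumption}\label{A:y}
We have $f\in L^2_{\rm loc}([0,\infty),H)$. The state $y\in\W_{\rm loc}$ solves~\eqref{plant} and satisfies~\eqref{adm} with known constants $C_y,\tau_y>0$.
\end{assumption}

We call such states \emph{admissible}. They satisfy
\begin{equation}\label{inty}
 \int_s^t|y|_\D^2\le C_y^2\bigl(1+\tau_y^{-1}(t-s)\bigr),\qquad t\ge s\ge0.
\end{equation}

\begin{assumption}\label{A:F}
There are $\chi\ge0$ and $R\ge2C_y$ such that the following holds on $\B\coloneqq\{v\in\D\mid|v|_V\le R\}$. The map $F\colon(0,\infty)\times\B\to H$ is measurable in $t$, $F(t,0)=0$, and for every $\theta>0$ there is $L_\theta>0$ such that~\eqref{growth} holds for almost all $t$ and all $u,v\in\B$.
\end{assumption}

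\begin{assumption}\label{A:Z}
The output operator $\Z$ belongs to $\mathcal L(\D,\R^N)$.
\end{assumption}

Thus $A^{-1}\Z^*\in\mathcal L(\R^N,H)$ and $(A^{-1}\Z^*\Z v,Av)_H=|\Z v|^2$.

\begin{remark}\label{R:F}
In~\cite[Assums.~2.3--2.4]{Rod}, $F=A_{\rm rc}+\mathcal N$ with $A_{\rm rc}(t)$ uniformly bounded from $V$ to $H$. The norm $|\mathcal N(u)-\mathcal N(v)|_H$ is bounded by finitely many terms
\[
 C\bigl(|u|_V^{\zeta_1}|u|_\D^{\zeta_2}+|v|_V^{\zeta_1}|v|_\D^{\zeta_2}\bigr)|u-v|_V^{\delta_1}|u-v|_\D^{\delta_2},
 \qquad\delta_1+\delta_2\ge1,\quad\zeta_2+\delta_2<1,
\]
with nonnegative exponents. On $\B$ we have $|u-v|_V^{\delta_1}\le C|u-v|_V^{1-\delta_2}$. By the Young inequality, Assumption~\ref{A:F} holds for every $R$, with $\chi<1$ the largest of the ratios $\zeta_2/(1-\delta_2)$. The excluded endpoint $\zeta_2+\delta_2=1$, $\delta_2<1$, gives $\chi=1$.
\end{remark}

\begin{remark}\label{R:inj}
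The injection in~\cite{Rod} acts on the error as $-\lambda A^{-1}P^*A^\ell P$, where $\ell\in[0,2]$ and $P$ is an oblique projection onto an $N$-dimensional subspace of $\D$ along $\ker\Z$. Hence $P=J\Z$ with $J$ injective, and $P^*A^\ell P=\Z^*\Lambda\Z$ with the positive definite matrix $\Lambda=J^*A^\ell J$. This is the injection in~\eqref{obs} for the output $\Lambda^{1/2}\Z$, and $\beta(\Lambda^{1/2}\Z)=\beta(\Z)$.
\end{remark}

\section{Global exponential stability of the error dynamics}\label{S:main}
For $\lambda>0$ we set
\[
 \fa(v)\coloneqq|v|_\D^2+\lambda|\Z v|^2,\qquad
 \beta_\lambda\coloneqq\inf\{\fa(v)\mid v\in\D,\ |v|_V=1\}.
\]
In the critical case we also use the constants
\[
 L\coloneqq\max\{L_{1/8},R^{-1}\},\qquad M\coloneqq LR\ge1,\qquad\Gamma\coloneqq10^6M^4L^2.
\]

\begin{theorem}\label{T:main}
Let Assumptions~\ref{A:A}--\ref{A:Z} hold with $\chi\le1$, and let $\mu>0$ and $\theta\in(0,\frac18]$. Define $(\varrho,\beta^*)$ as follows.
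\begin{enumerate}
\item[(i)] If $\chi=0$, then $\varrho=1$ and $\beta^*=(\mu+C_\theta)/(1-4\theta)$.
\item[(ii)] If $\chi<1$, then $\varrho=\ex^\theta$ and $\beta^*=(\mu+C_\theta)/(1-4\theta)$.
\item[(iii)] If $\chi=1$, then $\varrho=\varrho(L,R,C_y,\tau_y)$ and
$\beta^*=68M^2\bigl(\mu+\tau_y^{-1}+\Gamma(1+\tau_y^{-1}C_y^2)\bigr)$.
\end{enumerate}
Here $C_\theta$ depends only on $(\theta,\chi,L_\theta,R,\tau_y)$. Suppose that $\beta_\lambda\ge\beta^*$, which is the case for all large $\lambda$ if $\beta(\Z)>\beta^*$. Then there is a truncation $\Pi$ such that, for every admissible $y$ and every $\hy_0\in V$, system~\eqref{obs} has a unique solution $\hy\in\W_{\rm loc}$, and $z=\hy-y$ satisfies~\eqref{goal}.
\end{theorem}

The truncations are given in~\eqref{Pi0}, \eqref{Pi1}, and~\eqref{Pi3}. The first two are fixed maps. The third is computed, at time $t$, from the values of $f$ and $w$ on $(0,t)$.

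\begin{remark}
The semiglobal result of~\cite{Rod} follows from (ii) and Remarks~\ref{R:F}--\ref{R:inj}. Indeed, take $R\ge2C_y+\varrho R_0$. If $|z(0)|_V\le R_0$, then $|\hy(t)|_V\le R$ for all $t$, so the truncation~\eqref{Pi1} never acts.
\end{remark}

\begin{remark}
In (i) and (ii) the coefficient of $\mu$ in $\beta^*$ is arbitrarily close to $1$, and it cannot be smaller than $1$. If $F=0$ and the sensors are $e_1,\dots,e_N$, then $\beta(\Z)=\alpha_{N+1}$ and the solution $\ex^{-\alpha_{N+1}t}e_{N+1}$ has zero output.
\end{remark}

\subsection{Auxiliary results}
The proofs of the three propositions below are in the Appendix.

\begin{proposition}\label{P:gain}
We have $\beta_\lambda\nearrow\beta(\Z)$ as $\lambda\to\infty$.
\end{proposition}

For $\chi=0$, the set $\B$ is closed and convex in $\D$ with the equivalent Hilbert norm $|v|_*^2\coloneqq2\theta^2|v|_\D^2+2L_\theta^2|v|_V^2$. We take
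\begin{equation}\label{Pi0}
 \Pi v\coloneqq\text{the point of $\B$ nearest to $v$ in the norm }|\cdot|_*.
\end{equation}
This projection is nonexpansive, so for all $u,v\in\D$,
\begin{equation}\label{Lip0}
 |F(\Pi u)-F(\Pi v)|_H\le|\Pi u-\Pi v|_*\le|u-v|_*\le2\theta|u-v|_\D+2L_\theta|u-v|_V.
\end{equation}
The other truncations act on functions $v\in C([0,t_1],V)\cap L^2((0,t_1),\D)$ and are of the following type.

\begin{definition}
A \emph{radial truncation} has the form $\Pi v=y_c+\sigma_v(v-y_c)$. The center $y_c\in L^2_{\rm loc}([0,\infty),\D)$ is fixed, and the measurable factor $\sigma_v(t)\in[0,1]$ satisfies
\begin{gather*}
 (\Pi v)(t)\in\B,\qquad\sigma_v(t)=0\ \text{ if }\ |v(t)-y_c(t)|_V\ge2R,\\
 |\sigma_u(t)-\sigma_v(t)|\le C\mathfrak n_t(u-v),\qquad\text{where}\quad
 \mathfrak n_t(v)^2\coloneqq|v(t)|_V^2+\textstyle\int_0^t|v|_\D^2.
\end{gather*}
\end{definition}

\begin{proposition}\label{P:local}
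Let $\chi\le1$ and let $\Pi$ be a radial truncation, or let $\chi=0$ and let $\Pi$ be as in~\eqref{Pi0}. Then~\eqref{obs} has a unique maximal solution, defined on an interval $[0,T^*)$ and lying in $\W((0,t))$ for all $t<T^*$. If $T^*<\infty$, then $\hy\notin L^2((0,T^*),\D)$.
\end{proposition}

All our factors $\sigma_v$ are built from the function
\[
 \Sigma(\tau)\coloneqq\min\{1,(2-\tau)_+\},\qquad\tau\ge0.
\]
It is $1$-Lipschitz, equals $1$ on $[0,1]$, vanishes on $[2,\infty)$, and satisfies $\tau\Sigma(\tau)\le1$.

The last auxiliary result concerns $\chi=1$. For $\xi>0$ we split $v$ into high and low frequencies,
\[
 v^\sharp\coloneqq A(A+\xi)^{-1}v,\qquad v^\flat\coloneqq v-v^\sharp,\qquad[v]_\xi^2\coloneqq(v^\sharp,v)_V.
\]
Expansion in the basis $(e_n)$ shows that $[\,\cdot\,]_\xi$ is a norm on $V$ which decreases with $\xi$, that $v\mapsto v^\sharp$ and $v\mapsto v^\flat$ are nonexpansive in $V$ and in $\D$, and that
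\begin{equation}\label{spec}
 |v^\sharp|_V\le[v]_\xi\le|v|_V,\qquad|v^\flat|_\D^2\le\xi[v]_\xi^2\le|v|_\D^2,\qquad(Av,Av^\sharp)_H\ge|v^\sharp|_\D^2.
\end{equation}
Applying~\eqref{growth} to the pairs $(v,v^\flat)$ and $(v^\flat,0)$, we get
\begin{equation}\label{Fsplit}
 |F(v)|_H\le\tfrac18|v^\sharp|_\D+L(1+2|v|_\D)[v]_\xi+\bigl(\tfrac18+L\alpha_1^{-1/2}+M\bigr)|v^\flat|_\D,\qquad v\in\B.
\end{equation}
The next statement bounds the high frequencies of the unknown state in terms of the known force.

\begin{proposition}\label{P:freq}
Let $\chi=1$ and $\eps>0$. There is $K=K(\eps,L,R,\alpha_1,C_y,\tau_y)$ with the following property. If $0<\delta\le\min\{t,\tau_y\}$ and $\int_{t-\delta}^t|f|_H^2\le K^{-1}$, then $[y(t)]_{K/\delta}\le\eps$ for every admissible $y$.
\end{proposition}

\subsection{Proof of Theorem~\ref{T:main} for subcritical growth}
Throughout the rest of this section we write
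\[
 u\coloneqq\Pi\hy,\qquad\sigma\coloneqq\sigma_{\hy},\qquad G\coloneqq F(u)-F(y),\qquad X\coloneqq|z|_V^2.
\]
The error solves $\dot z+Az+\lambda A^{-1}\Z^*\Z z=-G$ on $(0,T^*)$. Multiplication by $Az$ gives
\begin{equation}\label{energy}
 \tfrac12\dot X+\fa(z)\le|G|_H|z|_\D,\qquad\text{where}\quad\fa(z)\ge\max\{|z|_\D^2,\beta_\lambda X\}.
\end{equation}

\emph{Case} (i). Since $\Pi y=y$, estimates~\eqref{Lip0} and~\eqref{energy} give
\[
 \tfrac12\dot X+(1-4\theta)\fa(z)\le C_\theta X,\qquad C_\theta\coloneqq L_\theta^2/(2\theta).
\]
This bounds $z$ in $L^2(\D)$ on bounded intervals, so $T^*=\infty$. It also gives $\dot X\le-2\mu X$, which is~\eqref{goal} with $\varrho=1$.

\emph{Case} (ii). We take the radial truncation
\begin{equation}\label{Pi1}
 \Pi v\coloneqq\Sigma\bigl(R^{-1}|v|_V\bigr)v.
\end{equation}
Whenever $u=\sigma\hy\in\B$, and for any $\chi$, we can apply~\eqref{growth} to the pairs $(\sigma\hy,\sigma y)$ and $(\sigma y,y)$. This gives
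\begin{equation}\label{G}
 |G|_H\le\theta|z|_\D+L_\theta(1+|u|_\D+|y|_\D)^\chi\sigma|z|_V
 +(1-\sigma)\bigl(\theta|y|_\D+L_\theta R(1+2|y|_\D)^\chi\bigr).
\end{equation}
For~\eqref{Pi1} we have $1-\sigma\le R^{-1}|z|_V$, because $\sigma_y=1$. Moreover, $\sigma|z|_V=|u-\sigma y|_V\le2R$ and $|u|_\D\le|y|_\D+|z|_\D$. Hence
\begin{align*}
 |G|_H&\le\theta|z|_\D+L_\theta(2R)^\chi|z|_\D^\chi|z|_V^{1-\chi}
 +\bigl(\theta R^{-1}|y|_\D+2L_\theta(1+2|y|_\D)^\chi\bigr)|z|_V\\
 &\le2\theta|z|_\D+\bigl(2\theta R^{-1}|y|_\D+C_1\bigr)|z|_V,
\end{align*}
by the Young inequality and $\chi<1$, with $C_1=C_1(\theta,\chi,L_\theta,R)$. Now~\eqref{energy} yields
\[
 \tfrac12\dot X+(1-4\theta)\fa(z)\le\bigl(\theta R^{-2}|y|_\D^2+C_1^2/(4\theta)\bigr)X.
\]
Again $T^*=\infty$. By~\eqref{inty} and the Gronwall inequality, \eqref{goal} holds with $\varrho=\ex^\theta$ if we set $C_\theta\coloneqq\theta\tau_y^{-1}+C_1^2/(4\theta)$.\qed

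\subsection{An observer with fading memory for critical growth}\label{sS:memory}
Let $\chi=1$. We put
\[
 \overline\mu\coloneqq\mu+\tau_y^{-1},\qquad\kappa\coloneqq\overline\mu+\Gamma(1+\tau_y^{-1}C_y^2),\qquad h\coloneqq1+|y|_\D^2.
\]
Then $\beta^*=68M^2\kappa$, and~\eqref{inty} gives
\begin{equation}\label{inth}
 \Gamma\int_s^th\le\Gamma C_y^2+(\kappa-\overline\mu)(t-s).
\end{equation}

\begin{lemma}\label{L:basic}
At almost every time at which $u=\sigma\hy$, we have
\begin{equation}\label{basic}
 \dot X+\fa(z)\le4\iota L^2|u|_\D^2X+104L^2h\,(X+\nu^2),
\end{equation}
where $\nu\coloneqq R(1-\sigma)$, and $\iota\coloneqq1$ if $X>(8L)^{-2}$ and $\iota\coloneqq0$ otherwise.
\end{lemma}
\begin{proof}
Use~\eqref{G} with $\theta=\frac18$ and with $L$ in place of $L_\theta$. Since $LR\ge1$, its last term is at most $3L(1+|y|_\D)\nu$. If $\iota=0$, then $L|u|_\D|z|_V\le\frac18|z|_\D+L|y|_\D|z|_V$. In both cases,
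\[
 |G|_H\le\tfrac14|z|_\D+\iota L|u|_\D|z|_V+L(1+|y|_\D)(2|z|_V+3\nu).
\]
Therefore
\[
 2|G|_H|z|_\D\le|z|_\D^2+4\iota L^2|u|_\D^2X+4L^2\cdot2h\cdot13(X+\nu^2),
\]
and~\eqref{energy} gives the claim.
\end{proof}

Define
\begin{equation}\label{Pi2}
 m_v(t)\coloneqq\int_0^t\ex^{-2\kappa(t-\tau)}|v(\tau)|_\D^2\,\ed\tau,\qquad
 \|v\|_t^2\coloneqq|v(t)|_V^2+m_v(t),\qquad
 \Pi v\coloneqq\Sigma\bigl(R^{-1}\|v\|_t\bigr)v.
\end{equation}
Since $\|\cdot\|_t$ is a seminorm bounded by $\mathfrak n_t$, this is a radial truncation. Its implementation needs only the scalar equation $\dot m_{\hy}=-2\kappa m_{\hy}+|\hy|_\D^2$.

\begin{theorem}\label{T:memory}
Let $\chi=1$, $\beta_\lambda\ge68M^2\kappa$, and let $\Pi$ be as in~\eqref{Pi2}. For every $\hy_0\in V$ the solution of~\eqref{obs} is global, and
\[
 \|z\|_t\le\varrho_1\ex^{-\overline\mu(t-s)}\|z\|_s\quad\text{for all }t\ge s\ge0,
 \qquad\varrho_1\coloneqq\sqrt2\,\ex^{8M^2+\Gamma C_y^2}.
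\]
In particular, $|z(t)|_V\le\varrho_1\ex^{-\overline\mu t}|z(0)|_V$.
\end{theorem}

\begin{proof}
As $\kappa\tau_y\ge1$, we have $\|y\|_t^2\le C_y^2\bigl(1+(1-\ex^{-2})^{-1}\bigr)\le(\frac34R)^2$. It follows that
\begin{equation}\label{nu}
 \nu^2\le\min\{R^2,X+m_z\},\qquad\text{and}\qquad\nu=0\ \text{ if }\ \|z\|_t\le\tfrac14R.
\end{equation}

The term with $|u|_\D^2$ in~\eqref{basic} is compensated by the unused part of the memory,
\[
 q\coloneqq4L^2(4R^2-m_{\hy})_+\in[0,16M^2].
\]
Where $m_{\hy}<4R^2$, we have $\dot q=-4L^2(|\hy|_\D^2-2\kappa m_{\hy})$ and $|u|_\D\le|\hy|_\D$. Almost everywhere else, $\dot q=0$ and $u=0$. Thus
\begin{equation}\label{q}
 \dot q\le-4L^2|u|_\D^2+32M^2\kappa.
\end{equation}
We use $q$ only when the error is not small. Since $\log4>1$, there is $\omega\in C^1([0,\infty),[0,1])$ with
\[
 \omega=0\text{ on }[0,(16L)^{-2}],\qquad\omega=1\text{ on }[(8L)^{-2},\infty),\qquad0\le\tau\omega'(\tau)\le1.
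\]
Writing $\omega=\omega(X)$ and $\omega'=\omega'(X)$, we set
\[
 \Phi\coloneqq X\ex^{\omega q},\qquad E\coloneqq2\Phi+m_z,\qquad\text{so that}\quad
 \|z\|_t^2\le E\le2\ex^{16M^2}\|z\|_t^2.
\]
Then
\[
 \dot\Phi=\ex^{\omega q}\bigl((1+X\omega'q)\dot X+X\omega\dot q\bigr),\qquad1\le1+X\omega'q\le17M^2.
\]
We insert~\eqref{basic} and~\eqref{q}. Where $\iota=1$ we have $\omega=1$ and $\omega'=0$, so the two terms with $|u|_\D^2$ cancel. Where $\iota=0$, the only such term is nonpositive. Hence
\[
 \dot\Phi\le-\ex^{\omega q}\fa(z)+32M^2\kappa\Phi+17\cdot104\,M^2L^2h\,\ex^{\omega q}(X+\nu^2).
\]
If $X\le(16L)^{-2}$, then $\ex^{\omega q}(X+\nu^2)\le2X+m_z=E$ by~\eqref{nu}. Otherwise $\nu^2\le R^2\le256M^2X$, and $\ex^{\omega q}(X+\nu^2)\le257M^2\Phi\le129M^2E$. Since $17\cdot104\cdot129<10^6$, we obtain
\[
 \dot\Phi\le-\ex^{\omega q}\fa(z)+32M^2\kappa\Phi+\Gamma hE.
\]
Finally, $\dot m_z=|z|_\D^2-2\kappa m_z$ and $2\ex^{\omega q}\fa(z)\ge|z|_\D^2+\beta_\lambda\Phi$. Therefore
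\[
 \dot E\le-(\beta_\lambda-64M^2\kappa)\Phi-2\kappa m_z+2\Gamma hE\le-2(\kappa-\Gamma h)E.
\]
By~\eqref{inth}, the stated estimate holds on $[0,T^*)$. It bounds $m_z$, so $T^*=\infty$ by Proposition~\ref{P:local}.
\end{proof}

\subsection{Proof of Theorem~\ref{T:main} for critical growth}
Theorem~\ref{T:memory} gives~\eqref{goal} for $s=0$. For $s>0$, the memory may keep the truncation active although $z(s)$ is small. We remove this effect by a second stage.

Let $\ty$ be the observer of Theorem~\ref{T:memory} with $\ty(0)=0$, and let $\tz\coloneqq\ty-y$. Set
\[
 \eps\coloneqq(32L)^{-1}\le\tfrac1{32}R,\qquad T\coloneqq\overline\mu^{-1}\log(\varrho_1R/\eps).
\]
For $t\ge T$ we have $\|\tz\|_t\le\eps$. By~\eqref{nu}, inequality~\eqref{basic} then holds for $\tz$ with $\iota=\nu=0$. Integrating it gives
\begin{equation}\label{tz}
 \eps^{-2}\int_s^t|\tz|_\D^2\le1+\Gamma\int_s^th,\qquad t\ge s\ge T.
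\end{equation}
Take $K$ from Proposition~\ref{P:freq}. Let $\delta(t)$ be the largest $\delta\le\min\{t,\tau_y\}$ with $\int_{t-\delta}^t|f|_H^2\le K^{-1}$, and put $\xi(t)\coloneqq K/\delta(t)$. The function $\xi$ is measurable and bounded on compact subsets of $(0,\infty)$, and $[y(t)]_{\xi(t)}\le\eps$. We define
\begin{equation}\label{Pi3}
 \Pi v\coloneqq\begin{cases}
 \Sigma\bigl(\max\{R^{-1}|v|_V,(2\eps)^{-1}[v]_{\xi(t)}\}\bigr)\,v,&0<t<T,\\[2pt]
 \ty+\Sigma\bigl((2\eps)^{-1}|v-\ty|_V\bigr)(v-\ty),&t\ge T.
 \end{cases}
\end{equation}
This is a radial truncation, because $[v]_\xi\le|v|_V$ and $C_y+3\eps\le R$. Let $\hy$ be the corresponding maximal solution.

\emph{Step 1: the solution exists beyond time $T$.} For $t<T$ we have $[u]_\xi\le2\eps$ and $|u|_\D\le|z|_\D+|y|_\D$. By~\eqref{spec}, \eqref{Fsplit}, and $4L\eps=\frac18$,
\[
 |G|_H\le|F(u)|_H+|F(y)|_H\le\tfrac14|z|_\D+C\bigl(1+\xi^{1/2}+|y|_\D\bigr).
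\]
If $T^*\le T$, then~\eqref{energy} gives $z\in L^2((T^*/2,T^*),\D)$, contrary to Proposition~\ref{P:local}.

\emph{Step 2: the interval $[0,T]$.} If $X\le\eps^2$, then $|\hy|_V\le R$ and $[\hy]_\xi\le2\eps$, so $\sigma=1$ and $\iota=\nu=0$. If $X\ge9R^2$, then $\sigma=0$, so $u=0$ and $\nu^2\le X$. In both cases~\eqref{basic} gives $\dot X\le\Gamma hX$. The Lipschitz function
\[
 \psi(X)\coloneqq\min\{X,\eps^2\}\max\{1,X/(9R^2)\}
\]
is proportional to $X$ in each of these two ranges and constant between them. Hence $\frac{\ed}{\ed t}\psi(X)\le\Gamma h\,\psi(X)$. Since $\eps^2X/(9R^2)\le\psi(X)\le X$, we find
\begin{equation}\label{step2}
 X(t)\le9R^2\eps^{-2}\exp\Bigl(2\overline\mu T+\Gamma\int_0^Th\Bigr)\ex^{-2\overline\mu(t-s)}X(s),\qquad0\le s\le t\le T.
\end{equation}
Here $\overline\mu T=\log(\varrho_1R/\eps)$ and $T\le\tau_y\log(\varrho_1R/\eps)$. By~\eqref{inty}, the constant in~\eqref{step2} is bounded in terms of $(L,R,C_y,\tau_y)$.

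\emph{Step 3: the interval $[T,T^*)$.} Now $u-y=\sigma z+(1-\sigma)\tz$ and $1-\sigma\le(2\eps)^{-1}|z|_V$. Since also $|u-\ty|_V\le2\eps$, we have
\[
 |u-y|_V\le\min\{3\eps,\tfrac32|z|_V\},\qquad|u-y|_\D\le|z|_\D+(2\eps)^{-1}|\tz|_\D|z|_V.
\]
Then~\eqref{growth} gives
\begin{align*}
 |G|_H&\le(\tfrac18+3L\eps)|u-y|_\D+L(1+2|y|_\D)|u-y|_V\\
 &\le\tfrac14|z|_\D+\bigl((8\eps)^{-1}|\tz|_\D+3L(1+|y|_\D)\bigr)|z|_V,
\end{align*}
and~\eqref{energy} yields $\dot X+\fa(z)\le(\eps^{-2}|\tz|_\D^2+\Gamma h)X$. It follows that $T^*=\infty$. By~\eqref{tz}, \eqref{inth}, and $\beta_\lambda\ge2\kappa$,
\[
 X(t)\le\ex^{1+2\Gamma C_y^2}\ex^{-2\overline\mu(t-s)}X(s),\qquad t\ge s\ge T.
\]
Together with~\eqref{step2}, this proves~\eqref{goal}.\qed

\section{Parabolic equations evolving in general domains}\label{S:par}
For~\eqref{model} we take $H=L^2(\Omega)$, $A=-\Delta+1$, and $V=H^1_0(\Omega)$ or $V=H^1(\Omega)$. For the domains considered, $\D\subset H^2(\Omega)$ with equivalent norms.

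\begin{proposition}\label{P:model}
Equation~\eqref{model} satisfies Assumption~\ref{A:F} for every $R$, with $\chi=\max\{0,r-4,p-1\}$. If $d\le2$, it also does so with every $\chi>0$. The constant $L_\theta$ depends on the coefficients only through their $L^\infty$ bounds, and it grows at most polynomially with $R$.
\end{proposition}
\begin{proof}
Let $u,v\in\B$, $e\coloneqq u-v$, $U\coloneqq|u|+|v|$, and $\Xi\coloneqq1+|u|_\D+|v|_\D$. By the H\"older inequality,
\[
 |F(u)-F(v)|_H\le C\Bigl(|e|_V+\bigl(|U^{r-1}|_{L^2}+|U|_{L^\infty}^{p-1}|\nabla v|_{L^2}\bigr)|e|_{L^\infty}+|U^p|_{L^6}|\nabla e|_{L^3}\Bigr).
\]
The Sobolev, Agmon, and interpolation inequalities give
\[
 |U|_{L^6}\le CR,\qquad|U|_{L^\infty}\le C(R\,\Xi)^{1/2},\qquad
 |e|_{L^\infty}+|\nabla e|_{L^3}\le C|e|_V^{1/2}|e|_\D^{1/2}.
\]
Thus $|U^{r-1}|_{L^2}\le C_R\Xi^{(r-4)_+/2}$ and $|U^p|_{L^6}\le C_R\Xi^{(p-1)/2}$, with $C_R$ polynomial in $R$. Altogether,
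\[
 |F(u)-F(v)|_H\le C_R\Xi^{\chi/2}|e|_V^{1/2}|e|_\D^{1/2}\le\theta|e|_\D+\tfrac1{4\theta}C_R^2\Xi^\chi|e|_V.
\]
For $d\le2$ we use instead $|U|_{L^\infty}\le C_\gamma R^{1-\gamma}\Xi^\gamma$, with $\gamma>0$ arbitrarily small.
\end{proof}

We now turn to the sensors. The argument is of the kind used for determining nodes and volumes in~\cite{JT}. An extension operator makes it unnecessary to tile $\Omega$.

\begin{proposition}\label{P:sensors}
Let $(\Z v)_i=\int v\,\ed\fw_i$, where the $\fw_i$ are probability measures on $\overline\Omega$. Let $\eta\in(0,1]$, and suppose that every ball $B(x,\eta)$ with $x\in\Omega$ contains the support of some $\fw_i$. Then
\[
 \beta(\Z)\ge\beta_\lambda\ge c\,\eta^{-2}\quad\text{for all}\quad\lambda\ge\eta^{d-4},
\]
where $c$ depends only on $\Omega$.
\end{proposition}
\begin{proof}
Extend $v\in\D$ to $\R^d$ by an operator bounded in both $H^1$ and $H^2$. On the unit ball, the oscillation of a function is at most $C(|\nabla v|_{L^2}+|\nabla^2v|_{L^2})$, by the embedding $H^2\subset C^0$ and the Poincar\'e inequality. After scaling, on a ball $B$ of radius $\eta$ containing the support of $\fw_i$,
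\[
 |v|_{L^2(B)}^2\le C\bigl(\eta^d|(\Z v)_i|^2+\eta^2|\nabla v|_{L^2(B)}^2+\eta^4|\nabla^2v|_{L^2(B)}^2\bigr).
\]
We sum over the balls centered at a maximal $\eta$-separated subset of $\Omega$. They cover $\Omega$ with bounded overlap, so each sensor is used a bounded number of times. We get $|v|_H^2\le C(\eta^2|v|_V^2+\eta^4\fa(v))$. Hence
\[
 |v|_V^4\le|v|_H^2\,\fa(v)\le C\bigl(|v|_V^2\,\eta^2\fa(v)+(\eta^2\fa(v))^2\bigr),
\]
which implies $|v|_V^2\le C\eta^2\fa(v)$.
\end{proof}

For example, take the averages over disjoint balls in $\Omega$, of radii less than $\eta/4$, centered at a maximal $\eta/2$-separated subset of $\Omega$. There are $N\le C\eta^{-d}$ of them, their total volume is as small as we wish, and $\beta(\Z)\ge cN^{2/d}$. Letting $\eta\to0$ proves~\cite[Conj.~4.6]{Rod}. The order $N^{2/d}$ is optimal, because the span of $e_1,\dots,e_{N+1}$ meets $\ker\Z$ nontrivially, so that $\beta(\Z)\le\alpha_{N+1}\le CN^{2/d}$ for any $N$ sensors. With $R=\max\{1,2C_y\}$, Theorem~\ref{T:main} now gives the following.

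\begin{corollary}
Let $d\le2$, or let $d=3$, $r\le5$, and $p\le2$. For every $\mu>0$, equation~\eqref{model} has an observer satisfying~\eqref{goal} for all $\hy_0\in V$. It uses at most $C(1+\mu)^{d/2}$ averages over sets of arbitrarily small total volume. The constant $C$ grows at most polynomially with $C_y$.
\end{corollary}

\section{Optimality of the growth range and of the transient bounds}\label{S:sharp}
In this section $\Omega=(0,1)^3$, with Dirichlet or Neumann conditions, and we consider
\begin{equation}\label{heat}
 \dot y+Ay+\ta|y|^{r-1}y=f,\qquad|\ta(x,t)|\le1.
\end{equation}
For $r\ge4$, Assumption~\ref{A:F} holds with $\chi=r-4$ and with constants independent of $\ta$. Thus every value of $\chi$ occurs. The sensors are $(\Z v)_i=\int v\,\ed\fw_i$, with arbitrary finite signed Borel measures $\fw_1,\dots,\fw_N$ on $\overline\Omega$. This covers all sensors in $H$ and all point sensors.

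\subsection{States with identical outputs}
\begin{theorem}\label{T:sharp}
Let $r>4$ and $C_y,\tau_y>0$. For every $\Z$ as above there are $\ta$, $f$, and two admissible solutions $y_\pm$ of~\eqref{heat} such that $\Z y_+(t)=\Z y_-(t)$ for all $t\ge0$, and $z=y_+-y_-$ has the following property.
\begin{enumerate}
\item[(i)] If $r<5$, then $\sup_t|z(t)|_V>|z(0)|_V$.
\item[(ii)] If $r=5$, then $\sup_t|z(t)|_V>\varrho_*|z(0)|_V$, where $\varrho_*>1$ depends only on $(C_y,\tau_y)$. For fixed $\tau_y$ and large $C_y$, we have $\varrho_*\ge\ex^{cC_y^2}$.
\item[(iii)] If $r>5$, then $\limsup_{t\to\infty}|z(t)|_V>0$.
\end{enumerate}
\end{theorem}

\begin{corollary}\label{C:sharp}
Call an observer any rule that produces $\hy$ from $(\ta,f,w,\hy_0)$. For the plant in Theorem~\ref{T:sharp}, no observer satisfies~\eqref{goal}, for all admissible states and all $|\hy_0|_V\le C_y$, with $\varrho=1$ if $0<\chi<1$, or with $\varrho\le\varrho_*$ if $\chi=1$. If $\chi>1$, no observer converges in $V$ to every admissible state, from any initial guess.
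\end{corollary}
\begin{proof}
For a given $\hy_0$, the states $y_+$ and $y_-$ lead to the same $\hy$. In case (iii) it cannot converge to both. In the other cases take $\hy_0=y_+(0)$. Then~\eqref{goal} for $y_+$ forces $\hy=y_+$, and~\eqref{goal} fails for $y_-$.
\end{proof}

To prove the theorem, we prescribe the difference $z$ and read off the equation afterwards. Let $|v|_\Y$ denote the larger of the two suprema in~\eqref{adm}, with $v$ in place of $y$.

\begin{lemma}\label{L:realize}
Let $Y\ge0$ and $z$ belong to $\W_{\rm loc}$ and be bounded on bounded time intervals. Suppose that $|Y|_\Y\le\frac23C_y$, $|z|_\Y<\infty$, and
\begin{equation}\label{ineq}
 |\dot z+Az|\le Y^{r-1}|z|\quad\text{almost everywhere in }\Omega\times(0,\infty).
\end{equation}
Then, for suitable $\ta$ and $f$, a positive multiple of $z$ is the difference of two admissible solutions of~\eqref{heat}.
\end{lemma}
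\begin{proof}
Since~\eqref{ineq} is homogeneous in $z$, we may assume $|z|_\Y\le\frac13C_y$. Put $y_\pm\coloneqq Y\pm z/2$ and $g(\tau)\coloneqq|\tau|^{r-1}\tau$. By the Jensen inequality,
\[
 |g(y_+)-g(y_-)|=|z|\int_{-1/2}^{1/2}r|Y+\tau z|^{r-1}\,\ed\tau\ge Y^{r-1}|z|.
\]
Set $\ta\coloneqq-(\dot z+Az)/(g(y_+)-g(y_-))$ where $z\ne0$, and $\ta\coloneqq0$ elsewhere. Then $|\ta|\le1$, and both $y_\pm$ solve~\eqref{heat} with $f\coloneqq\dot y_++Ay_++\ta g(y_+)$.
\end{proof}

Our $z$ will be an eigenfunction invisible to the sensors, plus a concentrated bump, plus a small correction that cancels the output of the bump.

The $n^3$ indices $k\in\{1,\dots,n\}^3$ give at most $3n^2$ distinct eigenvalues $\pi^2|k|^2$ of $-\Delta$, so multiplicities are unbounded. Hence there is a smooth $\phi\in\D\setminus\{0\}$ with $-\Delta\phi=\alpha\phi$ and $\Z\phi=0$. Let $O\coloneqq\{x\in\Omega\mid\phi(x)\ne0\}$, and let
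\[
 \E\colon\Z(C_c^\infty(O))\to C_c^\infty(O)
\]
be a linear right inverse of $\Z$. The maximal function of a finite measure is finite almost everywhere, so we can fix $x_0\in O$ with
\begin{equation}\label{maximal}
 |\fw_i|(B(x_0,\ell))\le C\ell^3\quad\text{for all }\ell>0\text{ and all }i.
\end{equation}
We may assume that $\phi>0$ on a closed ball $B\subset O$ centered at $x_0$. Let $\K\subset O$ be a compact set containing $B$ and the supports of all functions in the finite-dimensional range of $\E$. We normalize $\phi$ so that $\ex^{-\alpha}|\phi|\ge1$ on $\K$.

For a function $U$ on $\R^3\times[0,\infty)$ we write $U^\ell(x,t)\coloneqq U((x-x_0)/\ell,t/\ell^2)$. We also put
\[
 P\coloneqq\partial_t-\Delta,\qquad Q\coloneqq B(0,1)\times(1,3),\qquad Q^\ell\coloneqq B(x_0,\ell)\times(\ell^2,3\ell^2).
\]
Fix $\Psi\in C_c^\infty(Q)$ and $\Upsilon\in C_c^\infty(B(0,2)\times(0,4))$ with values in $[0,1]$, such that $\Psi=1$ near $(0,2)$ and $\Upsilon=1$ on $Q$. By scaling, for small $\ell$ the norms of $\ell^{-1/2}\Upsilon^\ell$ in $L^\infty((0,1),V)$ and $L^2((0,1),\D)$ are bounded by an absolute constant $C_\Upsilon$. Set
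\[
 \eps\coloneqq\frac{C_y}{3C_\Upsilon\sqrt{\tau_y+2}},\qquad Y_\ell\coloneqq Y_*+\eps\ell^{-1/2}\Upsilon^\ell,
\]
where $0\le Y_*\in C_c^\infty(\Omega)$ is positive on $\K$ and $|Y_*|_\Y\le\frac13C_y$. Then $|Y_\ell|_\Y\le\frac23C_y$. The same bound holds if one such bump, of any small scale, is placed in each time interval $(j,j+1)$. Note that $\eps$ does not depend on the sensors.

\begin{lemma}\label{L:hide}
Let $u_\ell\ge0$ be smooth and supported in $B\times[0,\frac12]$. Suppose that, as $\ell\to0$,
\begin{equation}\label{hide}
 \Z u_\ell\to0\ \text{ in }C^1([0,1]),\qquad
 |Pu_\ell|\le\tfrac14(\eps\ell^{-1/2})^{r-1}(1+u_\ell)1_{Q^\ell}+o(1)\ \text{ uniformly}.
\end{equation}
Then $z_\ell\coloneqq\ex^{-t}(\ex^{-\alpha t}\phi+u_\ell-\E\Z u_\ell)$ satisfies $\Z z_\ell=0$. For small $\ell$ it satisfies~\eqref{ineq} with $Y=Y_\ell$.
\end{lemma}
\begin{proof}
The first claim follows from the choice of $\phi$ and $\E$. Let $v\coloneqq\ex^tz_\ell$. Then $\ex^t(\dot z_\ell+Az_\ell)=Pv=Pu_\ell-P\E\Z u_\ell$, which vanishes outside $\K\times[0,1]$. By~\eqref{hide}, both $\E\Z u_\ell$ and $P\E\Z u_\ell$ tend to zero uniformly. Since $\phi>0$ on $B$, on $\K\times[0,1]$ and for small $\ell$ we have
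\[
 |v|\ge\ex^{-\alpha t}|\phi|+u_\ell-\tfrac12\ge\tfrac12(1+u_\ell).
\]
On the same set, $|Pv|\le\frac14Y_\ell^{r-1}(1+u_\ell)+o(1)\le\frac12Y_\ell^{r-1}(1+u_\ell)$, because $\min_\K Y_*>0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{T:sharp}]
By Lemmas~\ref{L:realize} and~\ref{L:hide}, it remains to choose $u_\ell$.

\emph{Case} (i). Take $u_\ell\coloneqq c_0\ell^{(5-r)/2}\Psi^\ell$ with $c_0\coloneqq\eps^{r-1}/(4|P\Psi|_{L^\infty})$. The second condition in~\eqref{hide} holds by scaling. By~\eqref{maximal}, $\Z u_\ell=O(\ell^3)$ and $\frac{\ed}{\ed t}\Z u_\ell=O(\ell)$. We have $z_\ell(0)=\phi$, $(\phi,u_\ell)_V=(1+\alpha)(\phi,u_\ell)_H\ge0$, and $|u_\ell(2\ell^2)|_V^2\ge c\ell^{6-r}$. Therefore
\[
 |z_\ell(2\ell^2)|_V^2\ge|z_\ell(0)|_V^2+c\ell^{6-r}-C\ell^2.
\]
As $r>4$, this exceeds $|z_\ell(0)|_V^2$ for small $\ell$.

\emph{Case} (ii). For $T\ge1$ and $\delta>0$ let
\[
 G_T(x,t)\coloneqq\Bigl(\frac T{t+T}\Bigr)^{3/2}\exp\Bigl(-\frac{|x|^2}{4(t+T)}\Bigr),\qquad U\coloneqq G_T\ex^{\delta\Psi}.
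\]
Since $PG_T=0$,
\[
 PU=\bigl(\delta P\Psi-\delta^2|\nabla\Psi|^2-2\delta\nabla\Psi\cdot\nabla\log G_T\bigr)U.
\]
Thus $|PU|\le C_\Psi(\delta+\delta^2)U1_Q$, with $C_\Psi$ independent of $T$. We fix $\delta$ by $C_\Psi(\delta+\delta^2)=\frac14\eps^4$, and consider
\[
 \varrho_T\coloneqq|\nabla U(2)|_{L^2(\R^3)}\big/|\nabla U(0)|_{L^2(\R^3)}.
\]
We have $|\nabla G_T(t)|_{L^2}^2=CT^3(t+T)^{-5/2}$, which changes by $O(T^{-1/2})$ between $t=0$ and $t=2$. Also, $G_T\to1$ in $C^1(\overline Q)$ as $T\to\infty$, and $U=G_T$ outside $Q$. Hence
\[
 \lim_{T\to\infty}\bigl(|\nabla U(2)|_{L^2}^2-|\nabla U(0)|_{L^2}^2\bigr)=|\nabla\ex^{\delta\Psi(\cdot,2)}|_{L^2}^2>0,
\]
and we can fix $T$ with $\varrho_T>1$. For large $C_y$ we take $T=1$. Then $\delta\ge cC_y^2$, and the Sobolev inequality gives $\varrho_T\ge c|U(2)|_{L^6}\ge c\,\ex^\delta$. In either case $\varrho_*\coloneqq\varrho_T^{1/2}$ is independent of the sensors and has the stated size.

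Now let $u_\ell\coloneqq\ell^{-3/4}\vartheta U^\ell$, where $\vartheta$ is smooth, takes values in $[0,1]$, is supported in $B\times[0,\frac12]$, and equals $1$ near $(x_0,0)$. Outside $Q^\ell$ we have
\[
 U^\ell=T^{3/2}\ell^3\tau^{-3/2}\ex^{-|x-x_0|^2/(4\tau)},\qquad\tau\coloneqq t+T\ell^2\ge\ell^2.
\]
So the terms of $Pu_\ell$ that contain derivatives of $\vartheta$ are $O(\ell^{9/4})$, and the second condition in~\eqref{hide} holds. Moreover, everywhere,
\[
 |u_\ell|+|\partial_tu_\ell|\le C\ell^{1/4}\tau^{-3/2}\ex^{-|x-x_0|^2/(8\tau)}.
\]
By~\eqref{maximal}, the integral of the right-hand side against $|\fw_i|$ is $O(\ell^{1/4})$, uniformly in $t$. This is the first condition in~\eqref{hide}. Finally, $z_\ell-\ex^{-t}u_\ell$ is bounded in $V$, so $\ell^{1/4}|z_\ell(t\ell^2)|_V\to|\nabla U(t)|_{L^2}$ for $t\in\{0,2\}$. Therefore $|z_\ell(2\ell^2)|_V/|z_\ell(0)|_V\to\varrho_T>\varrho_*$.

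\emph{Case} (iii). Fix an integer $k\ge3$ with $3/k<r-5$. We have $|P(\Psi^k)|\le C_k\Psi^{k-2}$. Consequently, for $\gamma>0$,
\begin{equation}\label{power}
 u=\gamma(\Psi^k)^\ell\quad\Longrightarrow\quad
 |Pu|\le C_k\ell^{-2}\gamma^{2/k}u^{1-2/k}\le C_k\ell^{-2}\gamma^{2/k}(1+u)1_{Q^\ell}.
\end{equation}
Let $u_\ell$ be this function with $\gamma=\ell^{-3/4}$. The second condition in~\eqref{hide} holds because $2+\frac3{2k}<\frac{r-1}2$. By~\eqref{maximal}, $\Z u_\ell=O(\ell^{1/4})$ in $C^1$. Thus there is $\ell_0>0$ such that, for all $\ell\le\ell_0$, Lemma~\ref{L:hide} applies and, by scaling,
\[
 |z_\ell|_{L^\infty((0,1),V)}+|z_\ell|_{L^2((0,1),\D)}\le C\ell^{-1/4},\qquad|z_\ell(2\ell^2)|_V\ge c\ell^{-1/4}.
\]
Near $t=0$ and $t=1$ we have $z_\ell=\ex^{-(1+\alpha)t}\phi$ and $Y_\ell=Y_*$. We can therefore define smooth functions by
\[
 z(t)\coloneqq\ex^{-(1+\alpha)j}z_{\ell_j}(t-j),\qquad Y(t)\coloneqq Y_{\ell_j}(t-j),\qquad
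 \ell_j\coloneqq\ell_0\ex^{-4(1+\alpha)j},
\]
for $t\in[j,j+1]$ and $j=0,1,\dots$. They satisfy the hypotheses of Lemma~\ref{L:realize}, and $\Z z=0$. Moreover, $|z(j+2\ell_j^2)|_V\ge c\ell_0^{-1/4}$ for every $j$.
\end{proof}

In case (iii) the difference still tends to zero in $H$. For the sensors in~\cite[Sect.~4]{Rod} even this can fail. Each of them is symmetric about a plane $x_1=j/n$, where $n=4S$ in the notation of that paper.

\begin{proposition}
Let $r>5$ and $n\ge2$, and take Dirichlet conditions. Suppose that each sensor is symmetric about one of the planes $x_1=j/n$, $0<j<n$. Then, for suitable $\ta$ and $f$, equation~\eqref{heat} has two distinct time-periodic admissible solutions with the same output.
\end{proposition}
\begin{proof}
Now let $x_0$ be the center of $\Omega_0\coloneqq(0,\frac1n)\times(0,1)^2$. Fix $k\ge3$ with $12/k<r-5$, and let $u\coloneqq\ell^{-3}(\Psi^k)^\ell$, extended with period $1$ in time. With $A_0$ the Dirichlet realization of $-\Delta+1$ in $\Omega_0$, put
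\[
 g\coloneqq|Pu+u|,\qquad z(t)\coloneqq\int_{-\infty}^t\ex^{-(t-\tau)A_0}g(\tau)\,\ed\tau.
\]
Then $z$ is bounded and periodic, $\dot z+A_0z=g$, and $z\ge u$ by positivity of the semigroup. As $\ell\to0$, the integral of $g$ over one period tends to $\int|P(\Psi^k)|>0$. The heat kernel is bounded below near $(x_0,x_0)$ at times near $1$, so the contribution of the preceding period gives $z\ge c$ on $Q^\ell$. By~\eqref{power}, for small $\ell$,
\[
 g\le C\ell^{-2-6/k}z\le(n^{-1}\eps\ell^{-1/2})^{r-1}z\quad\text{on }Q^\ell,
\]
and $g=0$ elsewhere in $\Omega_0\times(0,1)$. Extend $z$ to $\Omega$ by odd reflections. Then $z\in\W_{\rm loc}$ and $\Z z=0$. Lemma~\ref{L:realize} applies, with $Y$ the sum of the $n$ corresponding translates of $n^{-1}\eps\ell^{-1/2}\Upsilon^\ell$, extended periodically in time.
\end{proof}

\subsection{Necessity of the truncation}
Take $\ta=-1$, $f=0$, and the true state $y=0$. For sensors in $H$, the error of an untruncated observer with a linear injection into $H$ solves
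\begin{equation}\label{plain}
 \dot z+Az=|z|^{r-1}z+\mathcal Iz,\qquad z(0)=z_0,
\end{equation}
for some $\mathcal I\in\mathcal L(H)$. The next proof is a variant of the concavity argument of Levine~\cite{Lev}.

\begin{proposition}\label{P:blowup}
Let $1<r\le5$. For every $\mathcal I\in\mathcal L(H)$ there is $z_0\in V$ such that~\eqref{plain} has no solution in $\W_{\rm loc}$. If $r=5$, then $|z_0|_V$ can be bounded by a constant independent of $\mathcal I$.
\end{proposition}
\begin{proof}
Let $z\in\W_{\rm loc}$ be a solution, and let $k\coloneqq|\mathcal I|_{\mathcal L(H)}$. Put
\[
 I\coloneqq\tfrac12|z|_H^2,\qquad J\coloneqq\tfrac1{r+1}|z|_{L^{r+1}}^{r+1}-\tfrac12|z|_V^2,\qquad
 q\coloneqq J/I,\qquad\zeta\coloneqq|\dot z|_H/|z|_H.
\]
Multiplying~\eqref{plain} by $z$ and by $\dot z$ gives, while $I>0$,
\[
 (r+1)q-2k\le\dot I/I\le2\zeta,\qquad\dot J/I\ge2\zeta^2-2k\zeta.
\]
While $q>8k/(r-1)$, it follows that $\dot I>0$ and $\zeta-k-q\ge\frac{r-1}4q$. Hence
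\[
 \dot q\ge2\zeta(\zeta-k-q)\ge\tfrac{r-1}2q^2.
\]
So if $q(0)>8k/(r-1)$, then $q$ blows up in finite time, which is impossible for $z\in C([0,\infty),V)$.

Fix $\psi\in C_c^\infty(\R^3)$ with $\frac1{r+1}\int|\psi|^{r+1}>\frac12\int|\nabla\psi|^2$, and let $z_0\coloneqq\ell^{-2/(r-1)}\psi((\cdot-x_0)/\ell)$ with $x_0\in\Omega$. Then $q(0)=c\ell^{-2}-1\to\infty$ as $\ell\to0$. For $r=5$, the norm $|z_0|_V$ stays bounded.
\end{proof}

\section{Final remarks}\label{S:final}
\subsection{On the data needed for the design}
The sensors, the gain, and the truncation depend on $C_y$, which must be known in advance. For $\chi=0$ the second bound in~\eqref{adm} is not used. For $\chi=1$, the observer of Section~\ref{sS:memory} is enough if~\eqref{goal} is wanted only for $s=0$.

\subsection{On the constants at critical growth}
For the quintic equation, our number of sensors is polynomial in $C_y$, and our transient bound is the exponential of a polynomial in $C_y$. By Theorem~\ref{T:sharp}(ii), an exponential is unavoidable. We have not determined the optimal powers of $C_y$ in either bound.

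\subsection{On the scope of the counterexamples}
In Theorem~\ref{T:sharp}, $\ta$ and $f$ depend on the sensors. The theorem thus excludes a choice of sensors based only on the constants in~\eqref{adm} and~\eqref{growth}, which is the kind of choice made in~\cite[Thm.~3.1]{Rod} and in Theorem~\ref{T:main}. We do not know whether a single supercritical equation of the form~\eqref{heat} defeats all finite families of sensors. The thresholds in $\chi$ and $r$ are sharp, but we make no such claim for the convection exponent $p$.

\appendix
\section{Proofs of the auxiliary results}

\subsection{Proof of Proposition~\ref{P:gain}}
Clearly $\beta_\lambda$ is nondecreasing and $\beta_\lambda\le\beta(\Z)<\infty$. For $\lambda=n$ choose $v_n$ with $|v_n|_V=1$ and $|v_n|_\D^2+n|\Z v_n|^2\le\beta_n+n^{-1}$. A subsequence converges weakly in $\D$ and strongly in $V$ to some $v$ with $|v|_V=1$ and $\Z v=0$. Hence $\beta(\Z)\le|v|_\D^2\le\lim\beta_n$.\qed

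\subsection{Proof of Proposition~\ref{P:local}}
We first show that, for some $g\in L^2_{\rm loc}([0,\infty))$,
\begin{equation}\label{Lip}
\begin{split}
 |F(\Pi v_1)-F(\Pi v_2)|_H&\le\tfrac14|v_1-v_2|_\D+C(g+|v_1|_\D+|v_2|_\D)\,\mathfrak n_t(v_1-v_2),\\
 |F(\Pi v_1)|_H&\le C(g+|v_1|_\D).
\end{split}
\end{equation}
For~\eqref{Pi0} this follows from~\eqref{Lip0}, with $g=1$. For a radial truncation take $g\coloneqq1+|y_c|_\D$, so that $1+|\Pi v_i|_\D\le g+|v_i|_\D$. At a given time we may assume $\sigma_{v_1}\le\sigma_{v_2}$, and we write
\[
 \Pi v_1-\Pi v_2=\sigma_{v_1}(v_1-v_2)+(\sigma_{v_1}-\sigma_{v_2})(v_2-y_c).
\]
Either both factors vanish, or $|v_2-y_c|_V\le2R$. Therefore
\[
 |\Pi v_1-\Pi v_2|_V\le C\mathfrak n_t(v_1-v_2),\qquad
 |\Pi v_1-\Pi v_2|_\D\le|v_1-v_2|_\D+C(g+|v_2|_\D)\,\mathfrak n_t(v_1-v_2).
\]
Now~\eqref{growth}, with $\theta=\frac14$ and $\chi\le1$, gives~\eqref{Lip}.

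The form $\fa$ is bounded and coercive on $\D$. By the theorem of Lions~\cite[Ch.~3]{LM}, with $V$ as pivot space, the problem
\begin{equation}\label{lin}
 \dot v+Av+\lambda A^{-1}\Z^*\Z v=f_0\in L^2((t_0,t_1),H),\qquad v(t_0)\in V\text{ given},
\end{equation}
has a unique solution in $\W((t_0,t_1))$. Multiplication by $Av$ gives $|v(t)|_V^2+\int_{t_0}^t|v|_\D^2\le|v(t_0)|_V^2+\int_{t_0}^t|f_0|_H^2$.

Suppose that $\hy$ is known on $[0,t_0]$, with $t_0\ge0$. Let $v^0$ be its continuation by~\eqref{lin} with $f_0=f+\lambda A^{-1}\Z^*w$. Consider the Banach space of functions $\varphi\in C([0,t_1],V)\cap L^2((0,t_1),\D)$ that vanish on $[0,t_0]$, with the norm $\sup_{t\le t_1}\mathfrak n_t(\varphi)$. Map $\varphi$ to the solution of~\eqref{lin} with zero initial value and $f_0=-F(\Pi(v^0+\varphi))$. By~\eqref{Lip}, on the ball of radius $\gamma$ this map has Lipschitz constant at most
\[
 \tfrac14+C\bigl(|g|_{L^2(t_0,t_1)}+2|v^0|_{L^2((t_0,t_1),\D)}+2\gamma\bigr).
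\]
For small $\gamma$, and then small $t_1-t_0$, this is at most $\frac12$, and the image of $0$ has norm at most $\gamma/2$. The contraction principle continues $\hy$ to $[0,t_1]$. Every continuation lies in this ball when $t_1-t_0$ is small enough, which gives uniqueness.

Finally, let $T^*<\infty$ and $\hy\in L^2((0,T^*),\D)$. Then~\eqref{obs} and~\eqref{Lip} give $\hy\in\W((0,T^*))$, so $\hy$ can be continued beyond $T^*$, a contradiction.\qed

\subsection{Proof of Proposition~\ref{P:freq}}
Let $h\coloneqq1+|y|_\D^2$. For a positive absolutely continuous function $\xi$, put $e\coloneqq[y]_\xi^2=\sum_n\alpha_n^2(\alpha_n+\xi)^{-1}(y,e_n)_H^2$. By~\eqref{plant}, \eqref{spec}, \eqref{Fsplit}, and the Young inequality,
\[
 \dot e=2(\dot y,Ay^\sharp)_H-\dot\xi\xi^{-2}|y^\flat|_\D^2
 \le C_1\bigl(he+|f|_H^2\bigr)+\bigl(C_1-\dot\xi\xi^{-2}\bigr)|y^\flat|_\D^2,
\]
with $C_1=C_1(L,R,\alpha_1)$. Set
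\[
 I\coloneqq\tau_y+C_y^2\ge\int_{t-\delta}^th,\qquad\gamma\coloneqq\tfrac12\eps^2\ex^{-C_1I},\qquad
 K\coloneqq\gamma^{-1}\max\{C_1,C_y^2\ex^{C_1I/\gamma}\}.
\]
Choose $t_0\in(t-\delta,t)$ with $|y(t_0)|_\D^2\le C_y^2/\delta$, and define $\xi$ on $[t_0,t]$ by
\[
 \dot\xi=C_1\gamma^{-1}h\,\xi,\qquad\xi(t_0)=C_y^2/(\gamma\delta).
\]
By~\eqref{spec}, $\xi e\le|y|_\D^2$. Hence $e(t_0)\le\gamma$ and $\dot\xi\xi^{-2}\ge C_1e/\gamma$. The term with $|y^\flat|_\D^2$ is therefore nonpositive wherever $e\ge\gamma$. It follows that $\overline e\coloneqq\max\{e,\gamma\}$ satisfies $\frac{\ed}{\ed t}\overline e\le C_1(h\overline e+|f|_H^2)$, and so
\[
 [y(t)]_{\xi(t)}^2\le\ex^{C_1I}(\gamma+C_1K^{-1})\le\eps^2.
\]
Since $\xi(t)\le\xi(t_0)\ex^{C_1I/\gamma}\le K/\delta$, we conclude that $[y(t)]_{K/\delta}\le\eps$.\qed

\begin{thebibliography}{99}
\bibitem{AV} A.~Agresti and M.~Veraar, \emph{Nonlinear parabolic stochastic evolution equations in critical spaces. Part~I. Stochastic maximal regularity and local existence}, arXiv:2001.00512.
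\bibitem{AHR} B.~Azmi, J.~von der Heydt, and S.~S.~Rodrigues, \emph{Finite-dimensional feedback stabilization of nonautonomous stochastic parabolic equations}, arXiv:2607.14911.
\bibitem{AOT} A.~Azouani, E.~Olson, and E.~S.~Titi, \emph{Continuous data assimilation using general interpolant observables}, J. Nonlinear Sci. 24 (2014), 277--304.
\bibitem{BP} A.~Biswas and R.~Price, \emph{Continuous data assimilation for the three dimensional Navier--Stokes equations}, arXiv:2003.01329.
\bibitem{CRK} T.~Caraballo, J.~Real, and P.~E.~Kloeden, \emph{Unique strong solutions and $V$-attractors of a three dimensional system of globally modified Navier--Stokes equations}, Adv. Nonlinear Stud. 6 (2006), 411--436.
\bibitem{DHPZ} G.~Del Sarto, M.~Hieber, F.~Palma, and T.~Z\"ochling, \emph{Continuous data assimilation for semilinear parabolic equations: a general approach by evolution equations}, arXiv:2602.20769.
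\bibitem{GHO} J.-P.~Gauthier, H.~Hammouri, and S.~Othman, \emph{A simple observer for nonlinear systems. Applications to bioreactors}, IEEE Trans. Automat. Control 37 (1992), 875--880.
\bibitem{JT} D.~A.~Jones and E.~S.~Titi, \emph{Upper bounds on the number of determining modes, nodes, and volume elements for the Navier--Stokes equations}, Indiana Univ. Math. J. 42 (1993), 875--887.
\bibitem{KF} R.~Katz and E.~Fridman, \emph{Global finite-dimensional observer-based stabilization of a semilinear heat equation with large input delay}, Systems Control Lett. 165 (2022), 105275.
\bibitem{KRW} K.~Kunisch, S.~S.~Rodrigues, and D.~Walter, \emph{Learning an optimal feedback operator semiglobally stabilizing semilinear parabolic equations}, arXiv:2103.10482.
\bibitem{Lev} H.~A.~Levine, \emph{Some nonexistence and instability theorems for solutions of formally parabolic equations of the form $Pu_t=-Au+\mathcal F(u)$}, Arch. Rational Mech. Anal. 51 (1973), 371--386.
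\bibitem{LM} J.-L.~Lions and E.~Magenes, \emph{Non-Homogeneous Boundary Value Problems and Applications}, Vol.~I, Springer, 1972.
\bibitem{Rod} S.~S.~Rodrigues, \emph{Semiglobal oblique projection exponential dynamical observers for nonautonomous semilinear parabolic-like equations}, arXiv:2011.05222. Statement numbers refer to this preprint.
\bibitem{RS} S.~S.~Rodrigues and D.~A.~Seifu, \emph{Dynamical observers for parabolic equations with spatial point measurements}, arXiv:2212.01879.
\end{thebibliography}
\end{document}
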